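# Do the high gradient operators destabilize the $(2+\epsilon)$-expansion of the nonlinear $\sigma$-model?

Claude

*Autonomous unpublished manuscript*

## Abstract

The $O(N)$ nonlinear $\sigma$-model in $d=2+\epsilon$ contains singlet operators with $2s$ gradients. Their dimension $\Delta_s$, computed to one or two loops, turns negative when $s$ is of order $1/\epsilon$. We sum the leading and the next-to-leading power of $s$ at every loop order, for all $N$, by quantizing a periodic classical solution on the cylinder. The leading term is shown to have the destabilizing sign at every loop order, so no finite calculation can remove the apparent instability. The series, however, converges only for $s\epsilon/(N-2)\le 1/\pi$. The dimension it represents increases with $s$ and satisfies $\Delta_s\ge\sqrt2\,s$ at leading order, on both sides of this point. The operators are therefore irrelevant for small $\epsilon$. We also obtain the complete two-loop dimension, exactly in $s$ and $N$. Its leading coefficient is $1/2$, in place of the value $2/3$ found by Castilla and Chakravarty.

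## I. Introduction

Much of what is known about critical points near two dimensions, in magnets and in disordered conductors, comes from the $(2+\epsilon)$-expansion of nonlinear $\sigma$-models [1]. The expansion keeps only the term with two gradients in the action, and so presupposes that all other invariant terms are irrelevant. Kravtsov, Lerner and Yudson [2] found that one-loop corrections contradict this in the localization problem. Wegner [3] found the same in the $O(N)$ model. Castilla and Chakravarty [4] went to two loops and obtained, for the worst operator with $2s$ gradients and large $s$,

$$
\Delta_s\simeq 2s-\frac{\epsilon s^2}{N-2}-\frac23\,\frac{\epsilon^2s^3}{(N-2)^2}. \tag{1.1}
$$

Taken literally, this makes infinitely many operators relevant.

Later work questioned that reading without replacing it by a calculation. Brézin and Hikami [5], and Derkachov, Kehrein and Manashov [6], stressed that a truncated series is unreliable when $s\epsilon$ is not small. The dimension is known at order $1/N$ [7], and Derkachov and Manashov [8] obtained it at order $1/N^2$. At that order they found $1/2$ in place of $2/3$. They also pointed out that the terms $\epsilon^ks^{k+1}$ must be summed over all $k$, and doubted that this could be done. At finite $N$, the one-loop spectrum is known for all operators [3,9], and the two-loop mixing for $s=2$ was computed by Balog, Niedermayer and Weisz [10]. The recent five-loop results [11] do not cover operators with gradients.

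In this paper we sum all terms $\epsilon^ks^{k+1}$ and all terms $\epsilon^ks^k$. The result is Eq. (5.7). We then use it to find the whole term of order $\epsilon^2$, Eq. (6.4).

Two ingredients are borrowed. The first is the semiclassical treatment of operators with many fields. It was developed for charged operators of the $\phi^4$ theory by Badel, Cuomo, Monin and Rattazzi [12], and for neutral ones by Antipin, Bersini and Sannino [13]. The second is the classical solution, which is the pulsating string of Minahan [14]. Its fluctuations were reduced to the Lamé equation by Beccaria et al. [15], in the ultraviolet finite setting of the superstring. Our task is to identify this solution with Wegner's operator and to renormalize its energy at the fixed point. We work throughout with renormalized perturbation theory and semiclassical quantization, and we take the fixed point to be conformally invariant, as in [12,13].

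Section II defines the operators and Sec. III the classical solution. Section IV treats the leading terms and Sec. V the next-to-leading ones. The complete two-loop result is derived in Sec. VI. Section VII draws the consequences for the renormalization group flows, and Sec. VIII concludes. Three Appendices hold the supporting calculations.

## II. High gradient operators

The action is $(2t_0)^{-1}\int d^dx\,(\partial_\mu{\bf S})^2$, with ${\bf S}^2=1$. We write $\nu=N-2>0$ and $g_0=t_0/A_d$, where $A_d$ is the area of the unit sphere $S^{d-1}$. In minimal subtraction at unit scale [1],

$$
\frac1{g_0}=\frac1g-\frac\nu\epsilon+O(g),\qquad
\beta(g)=\epsilon g-\nu g^2-\nu g^3+\cdots,\qquad
g^*=\frac\epsilon\nu-\frac{\epsilon^2}{\nu^2}+\cdots . \tag{2.1}
$$

Let

$$
G_{\mu\rho}=\partial_\mu{\bf S}\cdot\partial_\rho{\bf S},\qquad
h={\rm tr}\,G,\qquad \hat G=G-\frac hd\,{\bf 1},\qquad p_k={\rm tr}\,\hat G^k .
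$$

In two dimensions the scalars made of $2s$ first derivatives are $h^{s-2l}p_2^{\,l}$. In the notation of [4], $h=H$ and $2p_2=AB$. They are polynomials in the two tangent vectors $(\partial_x\pm i\partial_y){\bf S}$. Let $C_\pm$ be the Casimir operators of $O(N-1)$ acting on these vectors. The one-loop dimensions at the fixed point are the eigenvalues of [3,4,9]

$$
2s+s\epsilon-\frac g2\,(C_++C_-). \tag{2.2}
$$

On a harmonic polynomial of degree $k$, $C_\pm=k(k+N-3)$. With $k=s-2l$, Eq. (2.2) gives $2s+2l\epsilon-k(k-1)g$, the diagonal of the triangular matrix of [4].

The lowest eigenvalue, $2s-s(s-1)\epsilon/\nu$, belongs to the polynomial that is harmonic in both vectors,

$$
{\cal O}_s=h^s-\frac{s(s-1)}{2s+\nu-3}\,h^{s-2}p_2+\cdots . \tag{2.3}
$$

It is a simple eigenvalue, and the lowest among all singlets with $2s$ gradients [3,9]. We denote the dimension of ${\cal O}_s$ by $\Delta_s$, and we shall expand in $\epsilon$ at fixed

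$$
\lambda=\frac{s\epsilon}{N-2}.
$$

## III. The cylinder and the periodic orbit

At the fixed point, dimensions are excitation energies on $\mathbb R\times S^{d-1}$. The Lagrangian there is the average of $[\dot{\bf S}^2-(\nabla{\bf S})^2]/2g_0$ over the sphere. Let $\hat{\bf n}$ be the point of $S^{d-1}$ and put

$$
{\bf S}=(\hat{\bf n}\sin\theta,\ \cos\theta,\ 0,\dots,0), \tag{3.1}
$$

with $\theta$ depending only on time. As usual in dimensional regularization, the results are continued in $d$ and $N$.

The ansatz is consistent by symmetry, and it reduces the Lagrangian to $[\dot\theta^2-(d-1)\sin^2\theta]/2g_0$. From now on a dot is a derivative with respect to $\tau=\sqrt{d-1}\times{\rm time}$. Then

$$
\dot\theta^2+\sin^2\theta=m,\qquad {\cal E}_{\rm cl}=\frac{(d-1)\,m}{2g_0}. \tag{3.2}
$$

This is a pendulum, which oscillates for $m<1$ and rotates for $m>1$. Its action variable is $I=2\sqrt{d-1}\,J(m)/\pi g_0$, where

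$$
J(m)=\int_0^{\theta_0}\!d\theta\sqrt{m-\sin^2\theta}=
\begin{cases}E(m)-(1-m)K(m), & m\le1,\\[2pt] \sqrt m\,E(1/m), & m\ge1.\end{cases} \tag{3.3}
$$

Here $\theta_0$ is the turning point for $m<1$ and $\pi/2$ for $m>1$. The functions $K$ and $E$ are the complete elliptic integrals with parameter $m$.

To identify the state, take $m$ small. The orbit is then a coherent state of $I$ quanta of angular momentum one, and each such quantum corresponds to one factor $\partial_\mu{\bf S}$. In two dimensions the left- and right-moving amplitudes point along the null vectors $(1,\pm i,0,\dots)$. Powers of a null vector are traceless. The singlet projection of the coherent state is therefore the doubly harmonic state (2.3), with $I=2s$. Only even $I$ occurs, because an element of $O(N)$ shifts the orbit by half a period.

We use the same adiabatic invariant, $I=2s$, to label the states at large amplitude. Define $f$ by

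$$
f(\lambda)=\frac m2,\qquad J(m)=\pi\lambda. \tag{3.4}
$$

The classical energy becomes

$$
{\cal E}_{\rm cl}=\frac{d-1}{g_0}\,f\!\left(\frac{sg_0}{\sqrt{d-1}}\right). \tag{3.5}
$$

At fixed $sg_0$, the coupling $g_0$ plays the role of $\hbar$. Hence (3.5) contains all terms $\epsilon^ks^{k+1}$, and the Gaussian fluctuations supply all terms $\epsilon^ks^k$.

We write $\langle\cdot\rangle$ for the time average, $\Omega$ for the frequency of the pendulum, and $q=\langle\sin^2\theta\rangle$. The period is $8J'(m)$, and $4J=\oint\dot\theta^2d\tau$. It follows that

$$
f'(\lambda)=2\Omega,\qquad \lambda f'(\lambda)=m-q. \tag{3.6}
$$

For $m<1$ we have $\cos\theta={\rm dn}\,\tau$, $\Omega=\pi/2K$ and $q=1-E/K$.

## IV. The leading calculation

To leading order, $\Delta_s=(\nu/\epsilon)f(\lambda)$. Inverting $4\lambda=m\,{}_2F_1(\tfrac12,\tfrac12;2;m)$ gives

$$
f(\lambda)=\sum_{k\ge1}f_k\lambda^k=2\lambda-\lambda^2-\frac12\lambda^3-\frac58\lambda^4-\frac{33}{32}\lambda^5-\cdots . \tag{4.1}
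$$

The coefficient $f_{L+1}$ belongs to $L$ loops. The one-loop term is Wegner's. The two-loop coefficient is $1/2$ for every $N$, in agreement with the large-$N$ result of [8] and not with (1.1).

We now prove that $f_k<0$ for every $k\ge2$. Continue the function

$$
\lambda(m)=\frac m\pi\int_0^{\pi/2}\frac{\cos^2\phi\;d\phi}{\sqrt{1-m\sin^2\phi}}
$$

to the plane cut along $[1,\infty)$. The integrand has a positive real part, so $m=0$ is the only zero. The standard differentiation formulas for $K$ and $E$ give

$$
\lambda'=\frac K{2\pi},\qquad \lambda''=\frac{\lambda}{4m(1-m)}. \tag{4.2}
$$

On the upper edge of the cut write $\lambda=re^{i\chi}$. There the real and imaginary parts of $K$ are both positive, so $r$ increases from $1/\pi$ to infinity. Since $\lambda\sim i\sqrt m\,\ln m/2\pi$ at large $m$, the phase runs from $0$ to $\pi/2$.

The real and imaginary parts of $\lambda$ both solve the second equation in (4.2), so their Wronskian $r^2\chi'$ is constant. As $m\to1$, ${\rm Re}\,\lambda\to1/\pi$ and ${\rm Im}\,\lambda'\to1/4$. Therefore $dm=4\pi r^2d\chi$.

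Lagrange's inversion formula gives $f_k=(2k)^{-1}{\rm Res}_{m=0}\,\lambda^{-k}$. For $k\ge2$ the contour can be wrapped around the cut, with the result

$$
f_k=\frac1{2\pi k}\int_1^\infty{\rm Im}\,\lambda^{-k}\,dm=-\frac2k\int_0^{\pi/2}r^{2-k}\sin k\chi\;d\chi. \tag{4.3}
$$

For $k=2$ this equals $-1$. For $k\ge3$, an integration by parts turns it into $-(2/k^2)\int(1-\cos k\chi)\,|d(r^{2-k})|$. Hence

$$
-\frac{4\pi^{k-2}}{k^2}\le f_k<0,\qquad k\ge2. \tag{4.4}
$$

The series thus converges for $|\lambda|\le1/\pi$. It converges no further, because (4.2) shows that $f''\to-\infty$ as $m\to1$.

Castilla and Chakravarty left open whether higher loops might reverse the sign of the anomalous dimension at large $s$. Equation (4.4) shows that they never do. Each truncation of (4.1) has one positive zero: $\lambda=2$ at one loop, and $\lambda=\sqrt5-1$ at two loops. These zeros decrease to $1/\pi$ as the order grows.

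They approach the radius of convergence, and not a zero of the dimension. At $\lambda=1/\pi$ the pendulum just reaches the top of its swing, $f=1/2$, and $\Delta_s\simeq\nu/2\epsilon$.

The function $f$ is increasing, by (3.6). It is concave on $[0,1/\pi]$, by (4.4), so $f\ge\pi\lambda/2$ there. For $m>1$, Jensen's inequality applied to (3.3) gives $J\le\frac\pi2\sqrt{m-1/2}$, that is, $f\ge2\lambda^2+\frac14$. Both bounds are at least $\sqrt2\,\lambda$. To leading order, then,

$$
\Delta_s\ge\sqrt2\,s\qquad\text{for every }\lambda>0. \tag{4.5}
$$

## V. The next-to-leading calculation

The first correction to the energy of a stable periodic orbit is half the sum of the frequencies of the linearized motion [16,15,13]. These frequencies are the stability angles per unit time, followed continuously and not reduced modulo $2\pi$. For a direction generated by a symmetry, the frequency is $\pi$ times the number of zeros per unit time of the corresponding periodic solution. This is the Maslov correction.

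Apart from an ultraviolet pole, we may set $d=2$. Let $\sigma$ be the angle on the circle, and expand the fluctuations in $e^{in\sigma}$.

Each of the $N-3$ directions orthogonal to the two-sphere of (3.1) obeys

$$
\ddot\xi+(n^2+X)\,\xi=0,\qquad X=\dot\theta^2-\sin^2\theta=m-2\sin^2\theta. \tag{5.1}
$$

Put $P=n^2-\cos^2\theta$ and $W=n\sqrt{(n^2-1)(n^2-1+m)}$. Equation (3.2) implies

$$
(n^2+X)P^2+\tfrac12P\ddot P-\tfrac14\dot P^2=W^2 .
$$

This is the condition for $\sqrt P\exp(\pm iW\!\int d\tau/P)$ to solve (5.1). For $n>1$ we have $P>0$, so the solutions are bounded. Their frequency is

$$
\omega_n=W\left\langle\frac1{n^2-\cos^2\theta}\right\rangle,\qquad
\frac{d\omega_n}{dn}=\frac{n\langle P\rangle}{W}=\frac{n^2-1+q}{\sqrt{(n^2-1)(n^2-1+m)}}. \tag{5.2}
$$

The second formula is first-order perturbation theory in $n^2$. At $n=1$, Eq. (5.1) has the solution $\sin\theta$, so $\omega_1=\Omega$. At large $n$, $\omega_n=n+\langle X\rangle/2n+O(n^{-3})$.

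The two directions tangent to the two-sphere are coupled. Let $\alpha$ and $\beta$ be the components along the meridian and the parallel, and let a prime denote $\partial_\sigma$. Their Lagrangian density is proportional to

$$
\dot\alpha^2+\dot\beta^2-(\alpha'-\beta\cos\theta)^2-(\beta'+\alpha\cos\theta)^2+\alpha^2\sin^2\theta-\beta^2\dot\theta^2. \tag{5.3}
$$

Its frequencies follow from Pohlmeyer's reduction [17]; see also [15]. Let $\partial_\pm=\partial_\tau\pm\partial_\sigma$. On the orbit $(\partial_\pm{\bf S})^2=m$, and the variations of these two quantities depend only on $\tau\pm\sigma$. They are accounted for by the conformal reparametrizations $\delta{\bf S}=e^{in(\sigma\pm\tau)}\partial_\pm{\bf S}$, whose frequency is $n$.

The remaining solutions can be chosen to preserve $(\partial_\pm{\bf S})^2=m$. The angle $2\varphi$ between $\partial_+{\bf S}$ and $\partial_-{\bf S}$ then obeys $\ddot\varphi-\varphi''+m\sin\varphi\cos\varphi=0$. Since $m\cos2\varphi=X$, the linearization of this equation is again (5.1). Moreover, $\delta\varphi$ vanishes only for rigid rotations, which have $|n|\le1$.

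For all real $n>1$, the two frequencies of (5.3) are thus $n$ and $\omega_n$, up to signs and multiples of $\Omega$. The ambiguity is fixed at large $n$, where (5.3) gives $n\pm\langle\cos\theta\rangle+O(1/n)$. Their sum is therefore $n+\omega_n$, and by continuity this holds down to $n=1$.

At $n=0$ the periodic solutions are $\alpha=\dot\theta$, $\beta=\sin\theta$ and $\xi=\cos\theta$. Their numbers of zeros per period are $(2,2,0)$ for $m<1$ and $(0,2,2)$ for $m>1$. They contribute $\kappa\Omega$ to the energy, where

$$
\kappa=1\quad(m<1),\qquad \kappa=\nu/2\quad(m>1).
$$

We now sum over $|n|\le M$ and subtract the vacuum, $m=0$, where the frequencies of (5.3) are $|n\pm1|$. The result is

$$
\nu\sum_{n=1}^M(\omega_n-n)+\kappa\Omega-1 .
$$

Appendix A converts this cutoff to dimensional regularization. A finite term $q$ must be added, and the logarithmic divergence becomes a pure pole. The fluctuation energy is

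$$
{\cal E}_1=-\frac{\nu(d-1)\langle X\rangle}{2\epsilon}+\nu\,\Sigma(m)+\kappa\Omega-1+q,\qquad
\Sigma(m)=\sum_{n=1}^\infty\left[\omega_n-n-\frac{m-2q}{2n}\right]. \tag{5.4}
$$

By (3.5) and (3.6), $\partial{\cal E}_{\rm cl}/\partial(1/g_0)=-(d-1)\langle X\rangle/2$ at fixed $s$. The pole in (5.4) is therefore cancelled by the one in (2.1), and $g_0$ is replaced by $g$.

At the fixed point $1/g^*=\nu/\epsilon+1+O(\epsilon)$. Expanding (3.5) in $\epsilon$ at fixed $\lambda$ gives

$$
{\cal E}_{\rm cl}=\frac\nu\epsilon f+\nu\left(f-\tfrac12\lambda f'\right)+(f-\lambda f')+O(\epsilon)
=\frac{\nu m}{2\epsilon}+\frac{\nu q}2+q-\frac m2+O(\epsilon). \tag{5.5}
$$

For $m<1$ the sum in (5.4) reduces to a single integral (Appendix B),

$$
\Sigma(m)=\frac1\pi\int_0^Kdu\left({\rm dn}^2u-\frac EK\right)\left[\ln\frac{\Gamma(1+{\rm dn}\,u)}{\Gamma(1-{\rm dn}\,u)}+2\gamma_E\,{\rm dn}\,u\right]. \tag{5.6}
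$$

Adding (5.5) to the finite part of (5.4), we obtain our first main result:

$$
\boxed{\ \Delta_s=\frac{(N-2)\,m}{2\epsilon}+(N-2)\left[\frac q2+\Sigma(m)\right]+2q-\frac m2-1+\kappa\Omega+O(\epsilon),\qquad J(m)=\frac{\pi s\epsilon}{N-2}\ } \tag{5.7}
$$

It holds at fixed $\lambda\ne1/\pi$. The displayed terms are continuous at $\lambda=1/\pi$, where $\Omega$ vanishes, but the error estimate is not uniform there.

Its expansion at small $\lambda$, worked out in Appendix B, is

$$
\Delta_s=\frac\nu\epsilon f(\lambda)+\lambda+\frac{\lambda^2}4+\frac{3\nu+2}8\,\lambda^3+\left[\frac{35}{64}+\nu\left(\frac{35}{32}-\frac54\zeta(3)\right)\right]\lambda^4+O(\lambda^5,\epsilon). \tag{5.8}
$$

There are four checks, none of which was used in the derivation.

1. The term $+\lambda$ completes Wegner's $-s(s-1)\epsilon/\nu$. This tests the finite term $q$ in (5.4).

2. There is no term $\nu\lambda^2$, that is, no term $\epsilon^2s^2/N$. The result at order $1/N$ [7], quoted in Eq. (2) of [8], is $-[s(s-1)\epsilon+s\epsilon^2+O(\epsilon^3)]/N$, and it has none.

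3. By Eqs. (12) and (13) of [8], the coefficient of $s^3/N^2$ at large $s$ is $-\eta_1^2\,[r_3^{(2)}+2\bar\alpha_1\gamma_{21}]$, in the notation of that paper. Near two dimensions,
$$\eta_1=\epsilon-\epsilon^2+\cdots,\qquad r_3^{(2)}=\tfrac12+\tfrac\epsilon8+\cdots,\qquad 2\bar\alpha_1\gamma_{21}=\tfrac\epsilon2+\cdots .$$
The coefficient is therefore $-\epsilon^2/2+3\epsilon^3/8+\cdots$. Equation (5.8) reproduces both numbers. The second is a three-loop test of the fluctuation sum.

4. At large $\lambda$ we have $m\simeq4\lambda^2$ and $\Sigma\simeq-\frac14m\ln m$, so $\Delta_s\simeq(2\nu\lambda^2/\epsilon)(1-\epsilon\ln\lambda)$. These are the first two terms of $s^{d/(d-1)}$, the power required when a large conserved quantum number sets the only scale [18].

## VI. The complete two-loop calculation

We now return to fixed $s$. We first determine the form of the term of order $\epsilon^2$, and then its coefficients.

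We use degenerate perturbation theory on the cylinder, counting $g$ and $\epsilon$ as quantities of the same order. The constant mode is removed as a collective coordinate [19]. The singlets are then $O(N-1)$-invariant states of oscillators with angular momentum $\ell\ge1$. The scalar states of $2s$ quanta with $\ell=1$ are polynomials in $h,p_2,p_3,\dots$, where now $G_{\mu\rho}={\bf a}^\dagger_\mu\cdot{\bf a}^\dagger_\rho$.

Write the effective Hamiltonian as $2s+M_1+M_2+\cdots$. The coefficients of $M_1$ are evaluated at $d=2$, and $M_2$ collects the terms $g^2$, $\epsilon g$ and $\epsilon^2$. We need three properties.

(i) *$M_1$ does not connect these states to others.* On shell the quartic vertex is proportional to $[\partial_\mu(\pi^2)]^2$, where $\pi$ is the Goldstone field. The only resonant process that leaves the sector fuses three quanta with $\ell=1$ into one with $\ell=3$. Any two of the three then carry angular momentum two. The vertex therefore contains the factor $2d-4(d-1)=-2\epsilon$, and the process belongs to $M_2$.

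(ii) *The eigenvectors of $M_1$ are known to the accuracy required.* Polynomials that vanish on $2\times2$ matrices, such as $p_3$, are evanescent. They vanish at least to third order in $\hat G$. They are mapped among themselves by any operator whose coefficients are evaluated at $d=2$. Modulo these polynomials, $2s+M_1$ is the operator (2.2).

The right eigenvector is therefore (2.3), plus evanescent terms. All other eigenvectors of (2.2) are multiples of $p_2$. The left eigenvector is thus the functional $\Phi$ that sets $\hat G=0$ and reads off the coefficient of $h^s$.

At large $N$, the eigenvalues of $M_1$ tend to $\epsilon$ times the degree in $\hat G$. An accidental degeneracy with an evanescent state can therefore occur only at isolated $N$, where we define the result by continuation.

(iii) *In normal order, $M_2$ contains at most three annihilation operators.* The terms with three are tree terms of order $g^2$, and they do not depend on $N$. The terms with two are $g^2$ times a function at most linear in $\nu$. Indeed they contain at most one closed index loop, or one factor $\epsilon\simeq\nu g$.

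The second-order shift is $\Phi(M_2{\cal O}_s)$. The annihilation operators act as derivatives, and $\Phi$ then sets $\hat G=0$. Only three terms of ${\cal O}_s$ can survive.

- The term $h^s$ gives a polynomial in $s$ of degree at most three, with no constant term.
- The term $h^{s-3}p_3$ needs all three derivatives. It meets only the tree terms, at $d=2$, where $p_3=0$.
- In $h^{s-2}p_2$, two derivatives must act on the two factors $\hat G$. A third derivative acts either on $h^{s-2}$, giving a factor $s-2$, or on $p_2$, giving at most one factor $N-1$. The result is $g^2[u(s-2)+v(\nu)]$, with $u$ constant and $v$ linear.

We multiply the last result by its coefficient in (2.3) and divide out the denominator. This gives

$$
\Delta_s=2s-s(s-1)\frac\epsilon\nu+\frac{\epsilon^2}{\nu^2}\left[as^3+bs^2+cs+\frac{s(s-1)\,\rho(\nu)}{2s+\nu-3}\right]+O(\epsilon^3), \tag{6.1}
$$

where $\rho$ is linear in $\nu$. The last term is absent for $s=1$.

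That term grows only linearly with $s$, so (4.1) and (5.8) give $a=-1/2$ and $b=1/4$. For $s=1$ the operator is the Lagrangian, and (2.1) gives $\Delta_1=d+\beta'(g^*)=2-\epsilon^2/\nu$. Hence $c=\frac14-\nu$. For $s=2$ the bracket in (6.1) becomes

$$
-2\nu-\frac52+\frac{2\rho(\nu)}{\nu+1}. \tag{6.2}
$$

It remains to find $\rho$ at two values of $\nu$.

The first value is $\nu=-1$. For $s=2$ the sector contains two states: ${\cal O}_2$, and $p_2$, which is the square of the stress tensor. Appendix C shows that conservation of the stress tensor fixes the dimension of the latter:

$$
\Delta_T=2d+\frac{3\epsilon^2}{N-1}+O(\epsilon^3). \tag{6.3}
$$

Through second order, $\Delta_2+\Delta_T$ is the trace of a matrix whose entries are polynomials in $g$ and $\nu$. It has no pole at $\nu=-1$. In units of $\epsilon^2/\nu^2$ the residue of (6.3) is $3$, so $\rho(-1)=-3/2$.

The second value is $\nu=0$, and here we use a published result. Let $v_{ij}t^2$, with $t=2\pi g$, be the two-loop anomalous dimension matrix of the four-gradient scalars, in the basis that diagonalizes the one-loop matrix. Balog, Niedermayer and Weisz find, in Eqs. (56) and (57) of the first paper of [10],

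$$
(2\pi)^2\left[\frac{v_{11}}{N-2}+\frac{v_{21}}N\right]=-2-\frac9{2(N-2)} .
$$

The indices $1$ and $2$ refer to our ${\cal O}_2$ and $p_2$, up to a power of the coupling. At $N=2$ the two-dimensional $\beta$-function vanishes, so that power is immaterial. The two one-loop eigenvalues, $-2g$ and $0$, are distinct there, so $v_{21}$ is regular.

The residue at $N=2$ then shows that the anomalous dimension of ${\cal O}_2$ tends to $-2g-\frac92g^2$. Inserting $g^*$ from (2.1), we find that the bracket (6.2) tends to $-\frac92+2=-\frac52$. Hence $\rho(0)=0$, and $\rho=3\nu/2$.

This gives our second main result:

$$
\boxed{\ \Delta_s=2s-\frac{s(s-1)\,\epsilon}{N-2}-\epsilon^2\left[\frac s{N-2}+\frac{s(s-1)(2s+1)}{4(N-2)^2}-\frac{3s(s-1)}{2(N-2)(2s+N-5)}\right]+O(\epsilon^3)\ } \tag{6.4}
$$

The term of order $1/N$ agrees with [7] for all $s$. For $s=2$, the term of order $1/N^2$ is $-(4\epsilon+\frac72\epsilon^2)/N^2$. This agrees with the expansion near two dimensions of the correction-to-scaling exponent of Broadhurst, Gracey and Kreimer [20]. Their result was not used above, so the agreement tests (6.3) and the linearity of $\rho$.

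## VII. Renormalization group flows

The coupling $U_s$ of ${\cal O}_s$ has scaling exponent $y_s=d-\Delta_s$. For fixed $s\ge2$ and small $\epsilon$, this is negative by (6.4). For $s$ of order $1/\epsilon$, Eqs. (4.5) and (5.7) give $y_s\le-\sqrt2\,s+O(1)$. The two regimes overlap for $1\ll s\ll1/\epsilon$.

The leading calculation did not involve the fixed point condition, and minimally subtracted anomalous dimensions do not depend on $\epsilon$. For a small running coupling $g$ and a rescaling factor $e^l$, the leading terms of the flow are therefore

$$
\frac{d\ln U_s}{dl}=-\frac{f(sg)}g+O(g^0)\le-\sqrt2\,s+O(g^0). \tag{7.1}
$$

This holds in $d=2$ as well. The runaway flows of [4] arise when $f$ is replaced by a Taylor polynomial outside its disc of convergence.

One may worry that another operator with the same number of gradients descends below ${\cal O}_s$ as $\lambda$ grows. The neighboring operators are the excitations of Sec. V. Exciting a mode of wave number $n$, while lowering the action $I$ so as to keep the number of gradients fixed, changes the dimension by

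$$
n(1-\Omega)\qquad\text{or}\qquad\omega_n-n\Omega .
$$

For $0<m<1$ the first quantity is positive, because $K>\pi/2$. For the second, minimize the slope in (5.2) over $n$:

$$
\frac{d\omega_n}{dn}\ge\frac{2\sqrt{q(m-q)}}m=2\sqrt{\langle{\rm sn}^2\rangle\langle{\rm cn}^2\rangle}>\Omega .
$$

The last step holds because each average exceeds $\pi/4K$. For instance, $K\langle{\rm sn}^2\rangle=\int_0^{\pi/2}\sin^2\phi\,(1-m\sin^2\phi)^{-1/2}d\phi$. Since $\omega_1=\Omega$, it follows that $\omega_n>n\Omega$ for $n\ge2$. The remaining modes are $O(N)$ rotations.

Throughout the disc of convergence, ${\cal O}_s$ thus remains lower than all its neighbors. The frequencies found in Sec. V are real on both sides of $\lambda=1/\pi$, so the orbit has no exponentially growing fluctuation on either branch.

## VIII. Conclusions

The operators that were thought to destabilize the fixed point of the $O(N)$ model are irrelevant for small $\epsilon$. Their dimension is the energy of a stable classical motion, and this energy is positive. Its power series has the wrong sign at every loop order, and it stops converging when the motion first reaches the equator of the target sphere. Every reported onset of relevance lies beyond that point. We have determined the two highest powers of $s$ at all loop orders, and all of the $s$-dependence at two loops.

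These results have limits.

- Equation (5.7) is an asymptotic expansion at fixed $\lambda$. It is not uniform near $\lambda=1/\pi$, nor when $\epsilon\ln\lambda$ is large.
- For $\lambda>1/\pi$ the state is identified by its adiabatic invariant, since the loop series no longer defines it.
- We have treated the operator that is lowest at one loop, together with its neighbors. Any other nonconstant classical motion also has positive energy, of order $1/\epsilon$, but we have not classified all operators.
- We have not traced the coefficient $2/3$ of [4] to a particular diagram.

Finally, nothing here decides whether the fixed point near two dimensions continues to the Heisenberg transition in $d=3$. That has been questioned on different grounds, involving a protected operator [21]. What we have shown is that Wegner's operators give no reason for doubt at small $\epsilon$.

## Appendix A

Here we relate the cutoff $|n|\le M$ to dimensional regularization.

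In $d$ dimensions the fluctuation operator is a covariant wave operator plus a mass matrix ${\cal X}$, built from the curvature of the target sphere. In its proper-time expansion, the only term that produces a pole at $d=2$ is the integral of ${\rm tr}({\cal X}-R/6)$, where $R$ is the curvature of the cylinder. The term in $R$ cancels against the vacuum. For every $d$, the trace of ${\cal X}$ is $\nu$ times the Lagrangian density $(\partial_{\rm time}{\bf S})^2-(\nabla{\bf S})^2$, which equals $\nu(d-1)X$ on the orbit. At fixed proper time everything is regular at $d=2$.

Dimensional regularization therefore agrees with covariant regularization in two dimensions, up to a multiple of $\langle{\rm tr}\,{\cal X}\rangle$. In particular, the modes whose multiplicity vanishes at $d=2$ need no separate treatment.

The cutoff in $n$ is not covariant, because (5.3) contains the connection $A=\cos\theta$. The two regularizations differ by local terms of dimension at most two. These are a constant, $\langle A^2\rangle$ and $\langle{\rm tr}\,{\cal X}\rangle$. Their coefficients can be found from constant backgrounds.

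For a constant connection with $0\le A\le1$, the cutoff gives

$$
\tfrac12\sum_{|n|\le M}\big(|n+A|+|n-A|\big)=M(M+1)+A .
$$

The covariant value is $\zeta(-1,A)+\zeta(-1,1-A)=A-A^2-\frac16$. We must therefore add $-\langle A^2\rangle$. Relative to the vacuum, where $A=1$, this is $1-\langle\cos^2\theta\rangle=q$.

For a constant squared mass $\mu^2$, the term linear in $\mu^2$ from the nonconstant modes is

$$
\frac{\mu^2}4\sum_{\ell\ge1}\frac{(2\ell+\epsilon)\,\Gamma(\ell+\epsilon)}{\Gamma(1+\epsilon)\,\ell!\,\sqrt{\ell(\ell+\epsilon)}}
=\frac{\mu^2}2\,\frac{\zeta(1-\epsilon)}{\Gamma(1+\epsilon)}+O(\epsilon)=-\frac{\mu^2}{2\epsilon}+O(\epsilon).
$$

Thus $\sum_n\mu^2/2n$ is replaced by a pure pole, with no finite part. Setting $\mu^2=\nu(d-1)\langle X\rangle$ gives (5.4).

## Appendix B

For $m<1$, the slope in (5.2) is analytic in $n^2$ outside the interval $[1-m,1]$, and it tends to one at infinity. Cauchy's formula, with this interval parametrized by ${\rm dn}^2u$, gives

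$$
\frac{d\omega_n}{dn}-1=\frac2\pi\int_0^Kdu\left({\rm dn}^2u-\frac EK\right)\frac{{\rm dn}\,u}{n^2-{\rm dn}^2u}.
$$

Integrating from $n$ to infinity, we get

$$
\omega_n-n=-\frac1\pi\int_0^Kdu\left({\rm dn}^2u-\frac EK\right)\ln\frac{n+{\rm dn}\,u}{n-{\rm dn}\,u}.
$$

We subtract the $1/n$ term and sum over $n$ with the Weierstrass product for $\Gamma$. This gives (5.6).

For the power series, Eqs. (3.6) and (4.1) give, through order $\lambda^4$,

$$
\Omega=1-\lambda-\tfrac34\lambda^2-\tfrac54\lambda^3-\tfrac{165}{64}\lambda^4,\qquad
q=2\lambda+\tfrac12\lambda^3+\tfrac54\lambda^4,\qquad
q-\tfrac m2=\lambda^2+\lambda^3+\tfrac{15}8\lambda^4 .
$$

Put $w=n^2-1$ and $y=\sin^2\theta$. Equation (5.2) then reads $\omega_n=n\sqrt{1+m/w}\,\langle(1+y/w)^{-1}\rangle$. The moments of $y$ follow from $\dot y^2=4y(1-y)(m-y)$, because the second time derivatives of $y$ and $y^2$ average to zero:

$$
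3\langle y^2\rangle=2(1+m)q-m,\qquad 5\langle y^3\rangle=4(1+m)\langle y^2\rangle-3mq .
$$

We also need $\langle y^4\rangle=\frac{35}{128}m^4+O(m^5)$. For $n\ge2$ the result is

$$
\frac{\omega_n}n=1-\frac{\lambda^2+\lambda^3+\frac{15}8\lambda^4}{w}+\frac{2\lambda^3+\frac74\lambda^4}{w^2}-\frac{5\lambda^4}{w^3}+O(\lambda^5).
$$

The sums over $n\ge2$ are

$$
\sum\left(\frac nw-\frac1n\right)=\frac14,\qquad \sum\frac n{w^2}=\frac5{16},\qquad \sum\frac n{w^3}=\frac{\zeta(3)}4-\frac7{32}.
$$

Adding the $n=1$ term, $\Omega-1+q-m/2$, we find

$$
\Sigma=-\lambda+\tfrac18\lambda^3+\left(\tfrac{15}{32}-\tfrac54\zeta(3)\right)\lambda^4+O(\lambda^5).
$$

The remaining terms of (5.7) are

$$
2q-\frac m2-1+\Omega=\lambda+\tfrac14\lambda^2+\tfrac14\lambda^3+\tfrac{35}{64}\lambda^4+O(\lambda^5).
$$

Together these give (5.8).

## Appendix C

Here we derive (6.3) from the product of two stress tensors in flat space. To leading order $T_{\mu\rho}=\hat G_{\mu\rho}/t$, with $t=2\pi g$. We drop total derivatives. The scalar singlets with four gradients are then

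$$
{\cal O}_2=h^2-\frac{2p_2}{N-1},\qquad{\cal O}_T=p_2,
$$

up to corrections of order $g$. By (2.2), $\Delta_T=2d+\gamma_T$ with $\gamma_T=O(\epsilon^2)$.

Consider a scalar of dimension $2d+\gamma$ in the product $T(x)T(0)$. Conservation and tracelessness fix its coefficient up to normalization [22]. In momentum space it must be proportional to $\Pi$, the projector on transverse traceless tensors. In position space it is therefore proportional to ${\cal D}|x|^{4+\gamma}$, where ${\cal D}$ is the differential operator with symbol $k^4\Pi$.

Let ${\bf 1}$ be the identity on all symmetric traceless tensors. Comparing traces, the angular average of $\Pi$ is

$$
\frac{(d-2)(d+1)}{(d+2)(d-1)}\,{\bf 1}\simeq\frac{3\epsilon}4\,{\bf 1}.
$$

Since $\nabla^4|x|^4=64$ at $d=2$, we have ${\cal D}|x|^4\simeq48\epsilon\,{\bf 1}$. We accordingly normalize the coefficient as $F_\gamma={\cal D}|x|^{4+\gamma}/48\epsilon$.

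For small $\gamma$, the two-dimensional Fourier transform of $|x|^{4+\gamma}$ is $-128\pi\gamma/k^6$. Hence

$$
\tilde F_\gamma(k)\simeq-\frac{8\pi}3\,\frac\gamma\epsilon\,\frac\Pi{k^2}. \tag{C1}
$$

Without contractions, the scalar part of $T(x)T(0)$ is $p_2\,{\bf 1}/2t^2$. The term in ${\cal O}_T$ is thus $F_{\gamma_T}{\cal O}_T/2t^2$, and the coefficient of ${\cal O}_2$ is only of order $1/t$.

We now compute the coefficient of $\Pi/k^2$ directly. Let $e$ be a traceless polarization transverse to $k$, and expand about a background $\psi$ that solves the field equation. The part of $\int e^{ikx}e_{\mu\rho}T_{\mu\rho}$ linear in the fluctuation $\xi$ is

$$
-\frac2t\int e^{ikx}\,e_{\mu\rho}\,\nabla_\mu\partial_\rho\psi\cdot\xi .
$$

One contraction, with propagator $t/k^2$, gives $4(e_{\mu\rho}\nabla_\mu\partial_\rho\psi)^2/tk^2$. Its scalar part is $2\,{\rm tr}(e^2)\,(\nabla_\mu\partial_\rho\psi)^2/tk^2$.

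We integrate by parts, commute the covariant derivatives and use the field equation. Up to a total derivative,

$$
(\nabla_\mu\partial_\rho\psi)^2=h^2-{\rm tr}\,G^2=\tfrac12h^2-p_2=\tfrac12{\cal O}_2-\frac{N-2}{N-1}\,{\cal O}_T .
$$

Equating the coefficient of ${\cal O}_T$ with the one given by (C1), we have

$$
-\frac{8\pi}3\,\frac{\gamma_T}\epsilon\,\frac1{2t^2}=-\frac2t\,\frac{N-2}{N-1}.
$$

Therefore $\gamma_T=3\epsilon g\,(N-2)/(N-1)$. At the fixed point this is $3\epsilon^2/(N-1)$, which is (6.3).
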